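# The one-loop exponent of quantum cosmology at fixed three-geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the one-loop exponent $\zeta(0)$ of pure gravity, with diffeomorphism-invariant boundary conditions in the de Donder gauge, on every compact Einstein four-manifold whose Brown–York tensor is definite. The $\zeta$-function is regular at the origin, and its value there is an explicit local integral which is not polynomial in the extrinsic curvature. On the four-ball it equals $-158/45$. The published value $142/45$ omits a branch of surface modes, so the four-ball does not avoid the singularity at one loop. On flat strictly convex domains, $\zeta(0)$ takes every real value.

## I. Foreword

The review [1] reports that diffeomorphism-invariant boundary conditions [2] make the one-loop wave function of the Universe vanish at small three-geometry. It asks whether the spectral cancellations behind this claim survive on curved backgrounds.

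The difficulty is that the boundary-value problem is not strongly elliptic [3, 4]. On the four-ball a first calculation gave $\zeta(0)=-241/90$ [5]. It was superseded by $142/45$ [6], which is still the value quoted in [7]. Witten [8] explained why the problem improves for suitably curved boundaries, and the relevant condition, a definite Brown–York tensor, also appears in the work of An and Anderson [9]. We know of no published value of $\zeta(0)$ for these boundary conditions on any other four-geometry.

Here we obtain it for all backgrounds obeying that condition. Section III states the formula, Secs. IV–VIII prove it, and Secs. IX–X give its cosmological consequences. The reduction of a determinant to the boundary is a known method [10]. The further ingredients are a gauge identity and a factorization which isolates the surface modes.

## II. Diffeomorphism-invariant boundary conditions

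Let $(M,g)$ be a smooth compact Riemannian four-manifold with $R_{ab}=\Lambda g_{ab}$. Its boundary has outward normal $n$, metric $\gamma$, connection $D$ and extrinsic curvature $K$, with $K=\gamma$ on the unit ball. Put
$$k=\operatorname{tr}K,\quad t_m=\operatorname{tr}K^m,\quad T=k\gamma-K,\quad e=T\cdot K,\quad \mathcal E_{ij}=R_{ninj}.$$
We call $T$ the Brown–York tensor. The curvatures of $\gamma$ are $r_{ikjl}$, $\mathrm{ric}$ and $r$, all positive on spheres, and $X^\circ_{ij}=r_{ikjl}X^{kl}$. The Einstein equations give
$$D^iT_{ij}=0,\quad \mathrm{ric}=\Lambda\gamma+TK-\mathcal E,\quad \operatorname{tr}\mathcal E=\Lambda,\quad \nabla_nK=-K^2-\mathcal E. \tag{1}$$

The graviton operator, ghost operator and gauge-fixing functional are
$$(Ph)_{ab}=-\nabla^2h_{ab}-2R_{acbd}h^{cd},\qquad Q=-\nabla^2-\Lambda,\qquad \Phi_a=\nabla^b\hat h_{ab},$$
where $\hat h=h-\frac12g\operatorname{tr}h$. They obey $P\mathcal L_Xg=\mathcal L_{QX}g$ and $\Phi(\mathcal L_Xg)=-QX$. The boundary conditions are
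$$[h_{ij}]_{\partial M}=0,\qquad [\Phi_a]_{\partial M}=0,\qquad [X_a]_{\partial M}=0. \tag{2}$$
The domain of $P$ consists of all $h\in L^2$ with $Ph\in L^2$ which satisfy (2).

We set $\zeta=\zeta_P-2\zeta_Q$. Eigenvalues are counted with algebraic multiplicity and need not be real, so the cut for $\lambda^{-s}$ is taken along a non-real ray. Zero modes are included in $\zeta(0)$, as usual. When $\Lambda=0$ and they are absent, the one-loop factor scales as $a^{\zeta(0)}$ under $g\to a^2g$ [11].

## III. The one-loop exponent

For a boundary covector $\xi$, write $[X]=X(\xi,\xi)$, $p=[T]$, $x=[K]$ and $\ell=T\xi$. Angle brackets denote the mean over $|\xi|=1$. Define
$$\beta=-\frac k2+\frac{x}{2\mu^2},\qquad \rho=\frac{t_2+\Lambda}{2}-\frac{k^2}{4}-\frac{3[K^2]+[\mathcal E]}{2\mu^2}+\frac{5x^2}{4\mu^4}, \tag{3}$$
$$v_1=-e\mu-\frac{2[T^2]}{\mu},\qquad v_0=-e\beta+\frac{2(\beta+k)[T^2]-2[T^2K]}{\mu^2}+\operatorname{tr}T^2K-T\cdot\mathcal E. \tag{4}$$
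The parameter $\mu$ is needed in the proof. In the rest of this section $\mu=|\xi|=1$. With $\operatorname{cof}T$ the cofactor matrix, let
$$\begin{aligned}v_{-1}={}&\tfrac12e\rho+\operatorname{tr}T^2K^2-2\operatorname{cof}T\cdot\mathcal E+2\Lambda k^2-2[T^2K^2]+4x[T^2K]\\&-3[TK]^2-[T^2]\big(2(\beta+k)^2+\rho+[K^2]-t_2\big).\end{aligned} \tag{5}$$

Let $\partial^i=\partial/\partial\xi_i$, and let a stroke denote $D$ with $\xi$ kept parallel. The terms with two derivatives are collected in $\mathcal G=\mathcal G_1/p+v_1\mathcal G_2$, where
$$\begin{aligned}\mathcal G_1={}&\tfrac18(e_{|ij}-4T_{|i}\cdot K_{|j})\,\partial^i\partial^j|\xi|+\tfrac12\ell_{a|ij}\,\partial^i\partial^j\frac{\ell_a}{|\xi|}-\tfrac12\partial^i\partial^j\frac{\ell_{a|i}\ell_{a|j}}{|\xi|}\\&+\tfrac1{24}e(3r-[\mathrm{ric}])-\tfrac14[T^2](r-[\mathrm{ric}])+\tfrac13[(T^2)^\circ]\\&-\tfrac16\mathrm{ric}(\xi,T^2\xi)-\tfrac32T^\circ(\xi,\ell)+\tfrac12T\cdot T^\circ,\end{aligned} \tag{6}$$
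$$\begin{aligned}\mathcal G_2={}&\frac1{8p}\Big(\partial^i\partial^jp\,(p^{-1})_{|ij}-2\,\partial^ip_{|j}\,\partial^j(p^{-1})_{|i}+p_{|ij}\,\partial^i\partial^jp^{-1}\Big)\\&+\frac{T\cdot\mathrm{ric}}{12p^2}+\frac{2\,\mathrm{ric}(\ell,\ell)-T^\circ(\xi,\ell)}{3p^3}.\end{aligned} \tag{7}$$

**Theorem.** *If $T$ is definite at every boundary point, then $P$ has discrete spectrum, and $\zeta(s)$ continues meromorphically to $\operatorname{Re}s>-1/4$. It is regular at the origin, where*
$$\boxed{\begin{aligned}\zeta(0)={}&\frac1{720\pi^2}\int_M\big(53R_{abcd}R^{abcd}-522\Lambda^2\big)\\&-\frac1{360\pi^2}\int_{\partial M}\Big(\frac{8332k^3-7716kt_2+884t_3}{21}+366\Lambda k+43K\cdot\mathcal E\Big)\\&-\frac1{2\pi^2}\int_{\partial M}\Big\langle\frac{v_{-1}}p-\frac{v_1v_0}{p^2}+\frac{v_1^3}{3p^3}+\mathcal G\Big\rangle .\end{aligned}} \tag{8}$$

The first line is the known bulk term of Christensen and Duff [12].

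## IV. Reduction to one scalar equation

Let $z$ be large, with $\epsilon\le\arg z\le\pi-\epsilon$. The lower half-plane follows by conjugation. Put $\mu=(|\xi|^2+z)^{1/2}$.

For solutions of $(P+z)h=0$, write $\nabla_nh=\mathcal Nh$ on the boundary. For the solution of $(Q+z)X=0$ with boundary value $fn$, define
$$Yf=(\nabla_nX)_n-kf.$$
These Dirichlet-to-Neumann maps are classical pseudodifferential operators with parameter, with principal symbol $\mu$.

With $u=h_{nn}$, $w_i=h_{ni}$ and $q_{ij}=h_{ij}$, one has
$$\Phi_n=\tfrac12\nabla_n(u-\operatorname{tr}q)+D\cdot w+ku-K\cdot q,$$
$$\Phi_i=\nabla_nw_i+((k+K)w)_i+D^jq_{ij}-\tfrac12D_i(u+\operatorname{tr}q).$$
Let $\mathcal N_w$ be $k+K$ plus the $ww$ block of $\mathcal N$. It is invertible for large $z$, so a solution with $\Phi_i=0$ is fixed by $u$ and $q$. Let $\mathcal Ku$ be the one with $q=0$, and put $Su=\Phi_n(\mathcal Ku)$. The only boundary condition left is $Su=0$.

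Introduce $\mathbf K=K+k\,n\otimes n$, whose trace reversal is $-T$, and the operators
$$\mathcal D=-D_iT^{ij}D_j,\qquad (\sigma f)_i=-T_{ij}D^jf+(\mathcal N(f\mathbf K))_{ni},$$
$$\mathcal Vf=-T^{ij}(\mathcal N(f\mathbf K))_{ij}-2\sigma^{t}\mathcal N_w^{-1}\sigma f+(\operatorname{tr}T^2K-T\cdot\mathcal E)f. \tag{9}$$

**Lemma 1.** *One has $2SY=z+A(z)$, where $A=2Y^{-1}(\mathcal D+\mathcal V)$.*

*Proof.* For two solutions set
$$b(h',h)=\int_{\partial M}\big(u'\Phi_n+2w'^i\Phi_i+q'^{ij}\Psi_{ij}\big),$$
$$\Psi_{ij}=\nabla_n\hat h_{ij}-2D_{(i}w_{j)}+\gamma_{ij}D\cdot w-K_{ij}u.$$
The terms with normal derivatives add up to $\hat h'\cdot\nabla_nh$, which is symmetric by Green's formula. The other terms are symmetric after integration by parts. Hence $b$ is symmetric.

The variation of the extrinsic curvature is $\delta K_{ij}=\frac12\nabla_nq_{ij}+(Kq)_{(ij)}-D_{(i}w_{j)}-\frac12K_{ij}u$. In terms of it,
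$$\Psi_{ij}=2(\delta K_{ij}-\gamma_{ij}\gamma^{kl}\delta K_{kl})-2(Kq)_{(ij)}+\gamma_{ij}(K\cdot q-\Phi_n).$$

Take the gauge mode $h^G=\mathcal L_Xg$, with $X$ as in the definition of $Y$. It has
$$u=2(Y+k)f,\quad q=2fK,\quad \Phi_n=zf,\quad \Phi_i=0,\quad \delta K=-DDf+(K^2-\mathcal E)f.$$
Therefore $K\cdot\Psi=-2\mathcal Df+2(T\cdot\mathcal E-t_3)f-kzf$.

Let $h'$ be the solution with $u=2kf$, $q=2fK$ and $\Phi_i=0$. By (1), it has $w=-2\mathcal N_w^{-1}\sigma f$. As quadratic forms in $f$,
$$b(h^G,h^G)-2b(h',h^G)=2zY+4\mathcal D+4(t_3-T\cdot\mathcal E),$$
$$b(h',h')=4\big(-T\cdot\mathcal N\mathbf K+k^3-2kt_2-2\sigma^t\mathcal N_w^{-1}\sigma\big).$$
Since $h^G-h'=\mathcal K(2Yf)$, the sum of these two expressions is $4YSY$. The identity $k^3-2kt_2+t_3=\operatorname{tr}T^2K$ completes the proof. ∎

The principal symbol of $A$ is $2p/\mu$. The remaining equation is thus elliptic at fixed $z$ precisely when $T$ is definite.

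## V. Why is the origin regular?

We use the Wodzicki residue, $\operatorname{res}B=(2\pi^2)^{-1}\int_{\partial M}\langle b_{-3}\rangle$, where $b_{-3}$ is the symbol of degree $-3$. For classical elliptic operators admitting a spectral cut, the following facts are known [13].

- The functional $\operatorname{res}\log$ is independent of the cut and additive on products.
- If $B$ has order $m>0$, then $\operatorname{res}\log B=-m\zeta_B(0)$, zero modes included.

In particular, $\operatorname{res}\log$ vanishes on second-order differential operators on the three-dimensional boundary.

Say that a family $F(z)$ has *logarithmic coefficient* $c[F]$ if, for a large fixed $N$,
$$\operatorname{Tr}\partial_z^N(F'F^{-1})=\partial_z^{N+1}\big(\varphi(z)+c[F]\log z\big)+O(|z|^{-N-5/4}). \tag{10}$$
Here $\varphi$ is a finite combination of $z^{j/2}$ and $z^{j/2}\log z$ with $j\ge1$.

For $F=L+z$, Lidskii's theorem makes the left side equal to $(-1)^NN!\sum(\lambda+z)^{-N-1}$. A Mellin transform along a ray then continues $\zeta_L$ to $\operatorname{Re}s>-1/4$, with no pole at zero and with $\zeta_L(0)=c[L+z]$.

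For the boundary families below, $c$ is additive on products. Indeed, the defect is a commutator, and $N$ derivatives turn it into commutators of total order below $-3$, whose traces vanish.

Put $\xi_+=1+|\xi|$ and $\nu=\xi_++|z|^{1/2}$. Let $\mathcal S^d$ be the class of families whose symbols satisfy
$$|\partial_z^l\partial_x^\alpha\partial_\xi^{\alpha'}b|\le C\,\xi_+^{\,d+1-|\alpha'|}\,\nu^{-1-2l}.$$
We also require an expansion in terms homogeneous in $(\xi,z^{1/2})$ for $|\xi|\ge1$, of degrees $d,d-1,\dots$, with $j$-th remainder in $\mathcal S^{d-j}$. These terms must be holomorphic near $z=0$, and values at $z=0$ always refer to them. This is a simple version of the calculus of Grubb and Seeley [14].

**Lemma 2.** *If $B\in\mathcal S^{-1}$, then $c[1+B]=-\frac12\operatorname{res}\log(1+B(0))$.*

*Proof.* Both $\|B\|$ and the trace norm of $B^4$ are $O(|z|^{-1/2})$. We may therefore replace $\log(1+B)$ by $B-B^2/2+B^3/3$. Write the symbol of the latter as $c_{-1}+c_{-2}+c_{-3}$ plus an element of $\mathcal S^{-4}$.

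That element contributes $O(|z|^{-N-3/2}\log|z|)$ to (10). Extending the $c_{-j}$ homogeneously to $|\xi|<1$ costs no more, since $c_{-j}=O(|\xi|^{1-j}|z|^{-1/2})$ there. By scaling, $c_{-1}$ and $c_{-2}$ contribute only to $\varphi$. Finally, Euler's relation $2z\partial_zc_{-3}=-\partial^i(\xi_ic_{-3})$ gives
$$\int\partial_zc_{-3}\,d^3\xi=-\frac1{2z}\int_{|\xi|=1}c_{-3}(\xi,0).\qquad ∎$$

**Lemma 3.** *For large $z$ the operator $z+A(z)$ is invertible. With $\{\cdot\}_m$ denoting the Taylor coefficient of $z^m$,*
$$c[z+A]=-\operatorname{res}\log A(0)+\tfrac12\omega,\qquad \omega=\sum_{m=1}^3\frac{(-1)^{m+1}}m\operatorname{res}\{A^m\}_m. \tag{11}$$

*Proof.* The coefficients $A_m=\{A\}_m$ are classical, of order $1-2m$. We can therefore solve
$$A_*\sim\sum_{m\ge0}A_m(-A_*)^m$$
by iteration, gaining one order at each step. The operator $A_*$ does not depend on $z$, and it has the real nonzero principal symbol $2p/|\xi|$. Hence $\|(z+A_*)^{-1}\|=O(|z|^{-1})$, and the standard resolvent expansion [14] gives $c[z+A_*]=-\operatorname{res}\log A_*$.

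Set $A^{[m]}=z^{-m}(A-\sum_{j<m}A_jz^j)$. For $m\ge1$ this belongs to $\mathcal S^{1-2m}$. To see it, use Taylor's formula where $|z|\le|\xi|^2/2$, and estimate each term separately elsewhere. Define
$$W=1+\sum_{m=0}^4A^{[m+1]}(-A_*)^m\in1+\mathcal S^{-1}.$$
Since $zA^{[m+1]}=A^{[m]}-A_m$, the product $W(z+A_*)$ telescopes, and
$$z+A-W(z+A_*)=A^{[5]}(-A_*)^5+\sum_{m=0}^4A_m(-A_*)^m-A_* .$$
The right side has order $-4$, uniformly in $z$. Thus $z+A=W_1W(z+A_*)$, where $W_1-1$ is $O(|z|^{-1})$ in trace norm. This proves invertibility, and $c[W_1]=0$.

Lemma 2 and the relation $A(0)\sim W(0)A_*$ now give (11), with $\omega=\operatorname{res}\log W(0)$.

To evaluate $\omega$, extend the sum defining $W$ to all $m$. Then $1+A/z=W(1+A_*/z)$ as formal Laurent series. Give $z$ weight $3/2$ and each operator its order. All three factors are $1$ plus terms of negative weight, so their logarithms are defined. The residue of the $z^0$ coefficient is a trace on such series. By the Campbell–Hausdorff formula, $\omega=\operatorname{res}\{\log(1+A/z)\}_0$. Since $\{A^m\}_m$ has order $-m$, only $m\le3$ contributes. ∎

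Let $P_C$ be the graviton operator with the mixed conditions
$$q=u=0,\qquad (\nabla_n+k+K)w=0.$$
Let $Q_C$ be the ghost operator with $X_i=0$ and $(\nabla_nX)_n=kX_n$. Both problems are strongly elliptic.

By Lemmas 1 and 3, $S$ is invertible and is elliptic of order zero at fixed $z$. With $R_C=(P_C+z)^{-1}$,
$$(P+z)^{-1}=R_C-\mathcal KS^{-1}\Phi_nR_C .$$
This maps $L^2$ to $H^1$. Hence the spectrum is discrete, and the fifth power of the resolvent is trace class.

Because $S'=-\Phi_nR_C\mathcal K$, cyclicity of the trace gives $c[P+z]=\zeta_{P_C}(0)+c[S]$. The same argument for the ghost gives the first equality in
$$\zeta_{Q_C}(0)-\zeta_Q(0)=c[Y]=-\tfrac12\operatorname{res}\log Y(0).$$
The second follows from Lemma 2 applied to $Y(\Delta+z)^{-1/2}$, where $\Delta=-D^2$.

Now $c[S]=c[z+A]-c[Y]$ and $\operatorname{res}\log\mathcal D=0$. We have proved regularity at the origin, together with
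$$\zeta(0)=\zeta_{P_C}(0)-3\zeta_{Q_C}(0)+\zeta_Q(0)+\tfrac12\omega-\operatorname{res}\log\big(1+\mathcal D^{-1}\mathcal V(0)\big). \tag{12}$$

## VI. Symbols of the boundary operators

A term of a residue density with a single tangential derivative is a contraction of $DK$ with powers of $K$ and $\xi$. It is odd in $\xi$, so its mean vanishes. Each derivative lowers the order by one, so in (12) terms with two derivatives arise only from products of order $-1$. We treat those in Sec. VII, and discard $DK$ in this section.

For a tangent vector $b$, let $J(b)=b\otimes n-n\otimes b$ act on tensors as a derivation. Then $\nabla_i=D_i+J(Ke_i)$. For an operator $-\nabla^2-E$, the Dirichlet-to-Neumann map obeys the Riccati equation (cf. [15])
$$\dot{\mathcal N}+\mathcal N^2+k\mathcal N=-(D_i+J(Ke_i))^2-E+z .$$
The dot is the normal derivative in a parallel frame, so that $\dot\xi=-K\xi$.

Write $\mathcal N=(\Delta+z)^{1/2}+\mathcal N_0+\mathcal N_{-1}+\cdots$, and abbreviate $J=J(K\xi)$. Equation (1) gives $\dot\beta+\beta^2+k\beta=\rho$, and the next two orders of the Riccati equation give
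$$\mathcal N_0=\beta-\frac{iJ}\mu,$$
$$2\mu\mathcal N_{-1}=-\rho-\frac{iJ((2K^2+\mathcal E)\xi)}\mu+\frac{2ixJ}{\mu^3}+\frac{J^2}{\mu^2}-\sum_iJ(Ke_i)^2-E. \tag{13}$$

For the ghost, $E=\Lambda$ and $J(b)^2_{nn}=-|b|^2$. The corresponding terms of $Y$ are
$$y_0=\beta-k,\qquad y_{-1}=\frac{t_2-\Lambda-\rho-[K^2]/\mu^2}{2\mu}. \tag{14}$$

For the graviton we need three algebraic facts.

- One has $J(b)\mathbf K=Tb\otimes n+n\otimes Tb$.
- On the $ww$ block, $J(b)^2=-|b|^2-3b\otimes b$ and $E=-2\mathcal E$.
- One has $-T\cdot E\mathbf K=4\operatorname{cof}T\cdot\mathcal E-4\Lambda k^2$. This uses the equality of the sectional curvatures of orthogonal planes in an Einstein four-manifold.

Substitution in (13) gives the following symbols, apart from the corrections of Sec. VII:
$$-T\cdot\mathcal N\mathbf K=-e(\mu+\beta)+\frac1\mu\Big(\frac{e\rho}2-\frac{[T^2K^2]}{\mu^2}+\operatorname{tr}T^2K^2-2\operatorname{cof}T\cdot\mathcal E+2\Lambda k^2\Big),$$
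$$\sigma=-iT\Big(1+\frac K\mu+\frac{K^2+\mathcal E/2}{\mu^2}-\frac{xK}{\mu^4}\Big)\xi,$$
$$\mathcal N_w=\mu+(\beta+k+K)+\frac1{2\mu}\Big(t_2+3K^2+2\mathcal E-\rho-\frac{[K^2]+3K\xi\otimes K\xi}{\mu^2}\Big).$$

The terms of orders $1$ and $0$ in (9) are then (4). At $\mu=1$, the term of order $-1$ in $\sigma^t\mathcal N_w^{-1}\sigma$ is
$$[T^2]\Big((\beta+k)^2+\frac{\rho+[K^2]-t_2}2\Big)+\frac{[T^2K^2]+3[TK]^2}2-2x[T^2K]+[T^2\mathcal E]-[T\mathcal ET].$$
The last two terms cancel after division by $p$ and averaging, because only the diagonal of $\mathcal E$ in the principal axes of $K$ survives. What remains gives (5).

Expanding the last logarithm in (12) to third order now yields the last line of (8), except for $\mathcal G$.

## VII. Terms with two derivatives

We still need the contribution to $\operatorname{res}(\mathcal D^{-1}\mathcal V_0)$ from two derivatives, where
$$\mathcal V_0=-T^{ab}\Delta^{1/2}K_{ab}-2(T\cdot D)^t\Delta^{-1/2}(T\cdot D).$$
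We use Weyl symbols on half-densities, evaluated at the centre of normal coordinates $x^k$ with a synchronous frame.

In the trace of a product, write the two points as $\exp(\pm y/2)$. The Jacobian is $1-\mathrm{ric}(y,y)/6$. Passing to half-densities multiplies each kernel by $1-\mathrm{ric}(y,y)/24$. Parseval's formula and extraction of the logarithmic divergence therefore give, for products of order $-1$,
$$\operatorname{res}(BC)=\frac1{2\pi^2}\int_{\partial M}\Big\langle\big(bc+\tfrac1{12}b\,\mathrm{ric}_{ij}\partial^i\partial^jc\big)_{-3}\Big\rangle. \tag{15}$$

At the centre, coordinate and covariant derivatives of a symbol are related by
$$a_{,kl}=a_{|(kl)}+\tfrac13r_{i(k|j|l)}\,\xi_i\partial^ja. \tag{16}$$
The symbol of $\mathcal D$ there is $p-\frac14T\cdot\mathrm{ric}$. The second-order term of the Moyal product is
$$-\tfrac18\big(\partial^i\partial^ja\;b_{,ij}-2\partial^ia_{,j}\,\partial^jb_{,i}+a_{,ij}\,\partial^i\partial^jb\big).$$
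It follows that the symbol of $\mathcal D^{-1}$ is $1/p$, plus the first line of (7), plus
$$\frac{T\cdot\mathrm{ric}}{4p^2}-\frac{T^\circ(\xi,\ell)}{3p^3}.$$
Adding $\frac1{12}\mathrm{ric}_{ij}\partial^i\partial^jp^{-1}$ from (15) produces $\mathcal G_2$.

The same rules give, for a power $f(\Delta)$, the symbol
$$f-\tfrac14rf'-\tfrac16[\mathrm{ric}]f'',$$
evaluated at $|\xi|^2$. Hence the first term of $\mathcal V_0$ contributes
$$\tfrac18(e_{|ij}-4T_{|i}\cdot K_{|j})\partial^i\partial^j|\xi|+\tfrac1{24}e(3r-[\mathrm{ric}]).$$

For the second term put $H=|\xi|^{-1}$, and use $\partial^i\ell_{a|i}=0$. The corrections to the symbol of $(T\cdot D)^t\Delta^{-1/2}(T\cdot D)$ have four sources.

1. The Moyal product gives
$$-\tfrac14\ell_{a,ij}\partial^i\partial^j(H\ell_a)+\tfrac14\partial^i\partial^j(H\ell_{a,i}\ell_{a,j})+\tfrac14H_{,ij}(T^2)_{ij}.$$
By (16), its curvature part is $-\frac16[(T^2)^\circ]+\frac1{12}\mathrm{ric}(\xi,T^2\xi)$.
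2. The symbol of $\Delta^{-1/2}$ gives $\frac18[T^2](r-[\mathrm{ric}])$.
3. The connection $\frac12x^kr_{abkj}$ on vectors gives $\frac12T^\circ(\xi,\ell)$.
4. The vector field $Te_a$ has divergence $-\frac12x^kT^\circ_{ak}$. Through the half-density factors, this gives $\frac14T^\circ(\xi,\ell)-\frac14T\cdot T^\circ$.

Multiplying by $-2$ and adding the first term gives (6). This establishes the last line of (8).

Formula (15) also gives the residue density of $\Delta^{-3/2}\mathcal D$, which is needed next. With $G=\mathrm{ric}-\frac12r\gamma$, it is
$$\big\langle\tfrac18p(3r-5[\mathrm{ric}])\big\rangle-\tfrac14T\cdot\mathrm{ric}+\tfrac16T\cdot\mathrm{ric}=-\tfrac16T\cdot G, \tag{17}$$
where $T\cdot G=t_3-kt_2-T\cdot\mathcal E$.

## VIII. Polynomial terms

We first evaluate $\omega$. By (4) and (14), at $|\xi|=1$ the successive terms of $A/2$ are
$$\alpha_1=\frac p\mu,\qquad \alpha_0=-e+\frac{\frac32kp-2[T^2]}{\mu^2}-\frac{xp}{2\mu^4},$$
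$$\begin{aligned}\alpha_{-1}={}&\frac{T\cdot G}\mu+\frac{\frac18p(17k^2-2t_2+6\Lambda)-2[T^2K]-2k[T^2]}{\mu^3}\\&+\frac{2x[T^2]-\frac32kxp-\frac14p([K^2]+[\mathcal E])}{\mu^5}+\frac{7x^2p}{8\mu^7}.\end{aligned}$$
We use $\mu^2=1+z$ and the means
$$\langle[X]\rangle=\frac{\operatorname{tr}X}3,\quad \langle[X][X']\rangle=\frac{\operatorname{tr}X\operatorname{tr}X'+2X\cdot X'}{15},\quad \langle x^3\rangle=\frac{k^3+6kt_2+8t_3}{105}.$$
The three terms of (11) contribute
$$2\langle\{\alpha_{-1}\}_1\rangle=-\tfrac35k^3+\tfrac{11}{30}kt_2-\tfrac1{30}t_3+\tfrac76T\cdot\mathcal E-\tfrac43\Lambda k,$$
$$-4\langle\{\alpha_1\alpha_0\}_2\rangle=\tfrac13k^3+\tfrac{11}3kt_2-\tfrac43t_3,$$
$$\tfrac83\langle\{\alpha_1^3\}_3\rangle=-\tfrac{10}9k^3-2kt_2+\tfrac49t_3 .$$
The part $-\Delta^{-3/2}\mathcal D$ of $A_1$ adds $\frac16T\cdot G$, by (17). Thus
$$\omega=\frac1{2\pi^2}\int_{\partial M}\Big(-\tfrac{62}{45}k^3+\tfrac{28}{15}kt_2-\tfrac{34}{45}t_3-K\cdot\mathcal E-\tfrac13\Lambda k\Big). \tag{18}$$

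For the strongly elliptic terms of (12) we use the Branson–Gilkey coefficient, with Vassilevich's correction [16, Theorem 2.1(5)]. Let $\Omega$ be the bundle curvature. In our setting, the Dirichlet value of $5760\pi^2\zeta(0)$ is
$$\int_M\operatorname{tr}\big(240\Lambda E+180E^2+30\Omega_{ab}\Omega^{ab}+72\Lambda^2+2R_{abcd}R^{abcd}\big)$$
$$+\int_{\partial M}\operatorname{tr}\Big(120kE+72\Lambda k+16K\cdot\mathcal E+\frac{40k^3-264kt_2+320t_3}{21}\Big).$$
Replacing the Dirichlet condition by $\nabla_n=\mathsf S$ on the range of a projector $\Pi$ adds the boundary density
$$\begin{aligned}\operatorname{tr}\big(&c_0\Pi+\mathsf S(720E+480\Lambda+144k^2+48t_2)+480k\mathsf S^2+480\mathsf S^3\\&-60\chi\chi_{:i}\Omega_{in}-12k\chi_{:i}\chi_{:i}-24K_{ij}\chi_{:i}\chi_{:j}-120\chi_{:i}\chi_{:i}\mathsf S\big).\end{aligned}$$
Here $\chi=2\Pi-1$, $\chi_{:i}=2J(Ke_i)\chi$ and $c_0=(80k^3+144kt_2-32t_3)/7$. Normal derivatives of $E$ drop out, because $\operatorname{tr}E$ and $\operatorname{tr}\Pi E$ are constant. The required data are as follows.

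| | $Q_C$ | $P_C$ |
|---|---|---|
| $\operatorname{tr}1,\ \operatorname{tr}\Pi$ | $4,\ 1$ | $10,\ 3$ |
| $\operatorname{tr}E$ | $4\Lambda$ | $-4\Lambda$ |
| $\operatorname{tr}E^2$ | $4\Lambda^2$ | $3R_{abcd}R^{abcd}$ |
| $\operatorname{tr}\Omega_{ab}\Omega^{ab}$ | $-R_{abcd}R^{abcd}$ | $-6R_{abcd}R^{abcd}$ |
| $\mathsf S$ | $k$ | $-(k+K)$ |
| $\operatorname{tr}\mathsf SE$ | $k\Lambda$ | $2k\Lambda+2K\cdot\mathcal E$ |
| $\operatorname{tr}\chi\chi_{:i}\Omega_{in}$ | $4K\cdot\mathcal E$ | $24K\cdot\mathcal E$ |
| $\operatorname{tr}\chi_{:i}\chi_{:j}$ | $8(K^2)_{ij}$ | $48(K^2)_{ij}$ |
| $\operatorname{tr}\chi_{:i}\chi_{:i}\mathsf S$ | $4kt_2$ | $-28kt_2-12t_3$ |

The added densities are
$$\delta_Q=c_0+1104k^3-528kt_2-192t_3+1200\Lambda k-240K\cdot\mathcal E,$$
$$\delta_P=3c_0-1056k^3+1632kt_2-192t_3-480\Lambda k.$$
The Dirichlet parts of the first three terms of (12) give the bulk term of (8), and the boundary density
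$$\frac{80k^3-528kt_2+640t_3}{21}-1296\Lambda k+32K\cdot\mathcal E .$$
Adding $\delta_P-3\delta_Q$ and $1440$ times the integrand of (18), and dividing by $5760\pi^2$, gives the second line of (8). The theorem is proved. ∎

## IX. The four-ball and its curved counterparts

Suppose that $K=\kappa\gamma$ with $\kappa\ne0$. By (1), $\kappa$ is locally constant, and
$$p=2\kappa,\qquad v_1=-14\kappa^2,\qquad v_0=26\kappa^3-2\Lambda\kappa,$$
$$\langle v_{-1}\rangle=-15\kappa^4+\tfrac{29}3\Lambda\kappa^2,\qquad \langle\mathcal G\rangle=-\tfrac{15}2\kappa^3-\tfrac52\Lambda\kappa .$$
The boundary part of (8) reduces to
$$-\frac1{2\pi^2}\int_{\partial M}\Big(\frac{158}{45}\kappa^3+\frac{301}{180}\Lambda\kappa\Big).$$
For a cap of angle $\theta\neq\pi/2$ in the four-sphere, which is the Hartle–Hawking background, this gives
$$\zeta(0)=-\frac{571}{90}+\frac92\cos\theta-\frac53\cos^3\theta. \tag{19}$$
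For a hyperbolic ball, $\cos\theta$ is replaced by $\cosh\theta$. All these values are negative. On the flat four-ball,
$$\zeta(0)=-\frac{158}{45}. \tag{20}$$

The difference from $142/45$ can be checked independently of Secs. IV–VIII. One of the eigenvalue conditions found in [6] is
$$J_l'(y)+\Big(\frac ly-\frac y2\Big)J_l(y)=0,\qquad \lambda=y^2,$$
with multiplicity $l^2$ for $l\ge3$. The power series of $J_l$ turns it into
$$\lambda=4l-\frac\lambda{l+1}-\frac{\lambda^2}{4(l+1)^2(l+2)}-\frac{\lambda^3}{8(l+1)^3(l+2)(l+3)}-\cdots .$$
There is therefore a root $\lambda_l$ with
$$\log\frac{\lambda_l}{4l}=-\frac1l+\frac1{2l^2}+\frac5{3l^3}+O(l^{-4}).$$
These are the surface modes described by $A_*$. In terms of the Hurwitz function, their contribution is
$$\sum_{l\ge3}l^2\lambda_l^{-s}\Big|_{s=0}=\zeta_H(-2,3)-\frac53=-\frac{20}3 .$$
They lie at $y/l\sim2l^{-1/2}$. The uniform Bessel expansion used in [6] is singular there, and the contribution of that region was taken to vanish. Indeed,
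$$\frac{142}{45}-\frac{20}3=-\frac{158}{45},$$
so the published value is exactly the contribution of all the other modes.

The one-loop factor on the four-ball thus diverges as $a\to0$. Removing graviton zero modes, were there any, would only lower the exponent.

## X. Does the sign depend on the shape?

**Corollary.** *On smooth strictly convex domains of flat four-space, $\zeta(0)$ takes every real value. Its boundary term cannot be written as the integral of a polynomial local invariant.*

*Proof.* We first show that $\zeta(0)$ is unbounded below. On the unit cylinder $\mathbb R\times S^2$ one has $K=\operatorname{diag}(0,1,1)$ and $p=1+\xi_1^2$. Equations (4)–(7) become
$$v_1=2-6p,\qquad v_0=-10+17p-3p^2,\qquad v_{-1}=24-\tfrac{105}2p+\tfrac{125}4p^2-\tfrac{21}4p^3,$$
$$\mathcal G=\frac4{3p^3}-\frac{13}{3p^2}-\frac1{3p}+\frac{23}{12}-\frac{3p}4 .$$
The means of $p^{-3},p^{-2},p^{-1},p,p^2$ are
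$$\tfrac14+\tfrac{3\pi}{32},\qquad \tfrac14+\tfrac\pi8,\qquad \tfrac\pi4,\qquad \tfrac43,\qquad \tfrac{28}{15}.$$
Hence the mean in the last line of (8) is $-\pi/4-44/5$.

Close a cylinder of length $L$ by two fixed smooth convex caps of revolution, keeping $T>0$. Then
$$\zeta(0)=\Big(\frac12-\frac{716}{315\pi}\Big)L+\text{const},$$
which tends to $-\infty$ with $L$. Since (8) is continuous under smooth deformations, nearby strictly convex domains behave in the same way.

Next we show that $\zeta(0)$ is unbounded above. After integration by parts, the terms of (8) containing derivatives of $K$ are a quadratic form in $DK$, with coefficients smooth in $K$. We need its value at $K=\gamma$ on $DK=b'\,e_1\otimes e_1\otimes e_1$.

To find it, take $T=\operatorname{diag}(2,b,b)$ with $b=b(x^1)$, and put $t=\xi_1$ and $\eta=1-t^2$. Then $p=2t^2+b\eta$ and $v_1=2-4b-8t^2-2b^2\eta$. The derivative terms of (6) and (7) are
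$$\mathcal G_1=\tfrac12\eta b''+\tfrac12\eta(3t^2-1)(bb''-b'^2),\qquad \mathcal G_2=\eta b''\Big(\frac{4t^2}{p^4}-\frac1{p^3}\Big)+\frac{\eta^2b'^2}{p^4}.$$
Integrating by parts and setting $b=2$, the means of $\mathcal G_1/p$ and $v_1\mathcal G_2$ become $\frac{13}{105}b'^2$ and $-\frac{19}{105}b'^2$. The contribution to the density of $\zeta(0)$ is therefore $+b'^2/(35\pi^2)$.

Now take the radial graph $1+\delta l^{-2}\cos(lX)$ over the unit three-sphere, where $X$ is a Cartesian coordinate. It has
$$K=\gamma+\delta\cos(lX)\,dX\otimes dX+O(l^{-1}),\qquad DK=-\delta l\sin(lX)\,dX^{\otimes3}+O(1).$$
For small fixed $\delta$ and large $l$ it is strictly convex, and
$$\zeta(0)=\frac{\delta^2l^2}{70\pi^2}\Big(\int_{S^3}|dX|^6+O(\delta)\Big)+o(l^2)\longrightarrow+\infty .$$

Smooth strictly convex domains form a connected family, by interpolation of their support functions. Continuity then gives every real value.

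Finally, on flat domains every polynomial invariant of dimension three is a combination of $k^3$, $kt_2$ and $t_3$, up to a divergence. Its integral stays bounded on the graphs just constructed, whereas $\zeta(0)$ does not. ∎

The regularity at the origin discussed in [1] therefore survives on all curved Einstein backgrounds with definite $T$. A positive exponent, however, does not follow from diffeomorphism invariance: its sign depends on the shape of the three-geometry. Moreover, the one-loop divergence at fixed boundary metric cannot be removed by polynomial boundary counterterms.

## XI. Open problems

Three questions are not settled by this work.

(i) Formula (8) has been derived for the Laplace-type operator of the de Donder gauge. Does the weight of the surface modes depend on the gauge-fixing term?

(ii) The angular means in (8) can diverge when $T$ degenerates. What replaces the one-loop approximation there, for example at the equator of the four-sphere?

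(iii) Can matter fields produce a positive exponent for all shapes? By Sec. X, this would require their contribution to dominate both on long cylinders and on every other sequence along which (8) tends to $-\infty$.
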